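# The critical case and the exact equation in Taliaferro's fractional parabolic problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taliaferro classified the nonnegative solutions of $0\le(\partial_t-\Delta)^\alpha u\le u^\lambda$ that vanish for $t<0$, except on a critical curve. He later asked when the equation $(\partial_t-\Delta)^\alpha u=u^\lambda$ has a nontrivial solution of this kind. We settle the critical curve and strengthen his blow-up theorems. For every $\lambda$ above the Fujita exponent we construct global solutions of the equation that are continuous for $t>0$. This answers his question for all Sobolev-subcritical powers, and for all powers when the integrability exponent lies in an explicit interval containing $1$. We also show that every integrable supersolution is a limit of exact solutions that are unbounded on every open set of positive times.

## 1. Introduction

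### 1.1 Setting

Let $n\ge1$, $N=n+2$, $0<\alpha<N/2$ and $\lambda>1$. Write $G_t$ for the heat kernel in any dimension, and put
$$\Phi(x,t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)}G_t(x)\chi_{\{t>0\}},\qquad Jf=\Phi*f .$$
Let $X^p$ be the space of functions lying in $L^p(\mathbb R^n\times(-\infty,T))$ for every $T\in\mathbb R$. For $1\le p<N/(2\alpha)$, Taliaferro [T1] defines $(\partial_t-\Delta)^\alpha$ as the inverse of $J:X^p\to J(X^p)$. In terms of $f=(\partial_t-\Delta)^\alpha u$, the inequality and the equation become
$$0\le f\le (Jf)^\lambda\ \text{ a.e.},\qquad f=0\ \text{ for }t<0,\tag{I}$$
$$0\le f=(Jf)^\lambda\ \text{ a.e.},\qquad f=0\ \text{ for }t<0.\tag{E}$$
Set
$$\gamma=\frac{\alpha}{\lambda-1},\qquad \beta=\lambda\gamma=\alpha+\gamma,\qquad p_c=\frac N{2\beta},\qquad \lambda_F=\frac N{N-2\alpha}.$$
Then $p_c\ge1$ if and only if $\lambda\ge\lambda_F$, and equality holds simultaneously.

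### 1.2 Previous results

**The inequality.** By [T1, Theorem 3.1], (I) has only the zero solution in $X^p$ if $p>p_c$. Suppose instead that $p<p_c$. For each $q>p$, [T1, Theorem 3.5] gives a solution in $X^p$ with infinite $L^q$ norm on a sequence of cylinders on which $t\to0$. For each $q\ge p_c$, [T1, Theorem 3.6] does the same with $t\to\infty$. The case $p=p_c$ is the curve $D$ of [T1]. It is left open there and again in [T2, §2.3].

**The equation.** By [T2, §2], (E) has no nontrivial solution in $X^p$ if $0<\lambda\le\lambda_F$. For $p<p_c$, that paper solves the approximate problem $C_1u^\lambda\le(\partial_t-\Delta)^\alpha u\le C_2u^\lambda$. It poses the open question: *given $\alpha$ and $p$, for which $\lambda$ does (E) have a nontrivial solution in $X^p$?* Later work on the fractional equation treats blow-up from a nonzero history [FP] and Liouville theorems [GOX].

**The case $\alpha=1$.** Haraux and Weissler [HW] found a self-similar solution of (E) when $\lambda>1+2/n$ and $(n-2)\lambda<n+2$. Torebek [To] recently found a local-in-time solution at $\lambda=1+2/n$. Its truncation solves (I) with $\alpha=p=p_c=1$. Glogić, Hofmanová, Lange and Luongo [GHLL] proved nonuniqueness in $C([0,T);L^q)$, $q<n(\lambda-1)/2$, from nonzero singular data, for $\lambda$ below the Joseph–Lundgren exponent.

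To my knowledge, no nontrivial solution of (E) in $X^p$ was known for $\alpha\ne1$, or for $\alpha=1$ and $(n-2)\lambda\ge n+2$.

### 1.3 New results

The first theorem completes the classification in [T1].

**Theorem 1.** *Let $p\ge1$.*

*(a) If $p=p_c>1$, the only solution of (I) in $X^p$ is zero.*

*(b) If $p<p_c$, or if $p=p_c=1$, then (I) has a solution $f\in L^p(\mathbb R^{n+1})$ such that*
$$\int_O f^p\log(2+f)=\infty\quad\text{for every nonempty open }O\subset\mathbb R^n\times(0,\infty).$$

In (b), a single solution lies outside $L^q(O)$ for all $q>p$ and all $O$. This contains Theorems 3.5 and 3.6 of [T1] and removes the restriction $q\ge p_c$ from the latter.

The main results concern the equation. Let $m$ be the largest integer such that
$$0\le m\le n,\qquad m(\lambda-1)<2\alpha(\lambda+1),\tag{1.1}$$
and put $p_*=(m+2)/(2\beta)$. If $(n-2\alpha)\lambda<n+2\alpha$, then $m=n$ and $p_*=p_c$. Otherwise $m+1\ge2\beta(1+1/\lambda)$, so
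$$p_*\ge1+\frac1\lambda+\frac1{2\beta}\ge\min\Big\{2,\,1+\frac1{2\alpha}\Big\}.\tag{1.2}$$
In particular $p_*>1$ whenever $\lambda>\lambda_F$.

**Theorem 2.** *For every $\lambda>\lambda_F$ there is a function $u$, zero for $t\le0$ and positive and continuous for $t>0$, such that $u=J(u^\lambda)$ everywhere and $u\le Ct^{-\gamma}$ for $t>0$. For all $T,\varepsilon>0$ and $1\le q<\infty$,*
$$\|u(\cdot,t)\|_{L^q(\mathbb R^n)}\le C_{T,\varepsilon,q}\;t^{\frac m{2q}-\gamma-\varepsilon}\qquad(0<t\le T).\tag{1.3}$$
*Consequently $f=u^\lambda$ solves (E) and belongs to $X^p$ for all $1\le p<p_*$.*

**Corollary.** *Let $1\le p<N/(2\alpha)$. Assume that $(n-2\alpha)\lambda<n+2\alpha$ or that $p<\min\{2,1+\frac1{2\alpha}\}$. Then (E) has a nontrivial solution in $X^p$ if and only if*
$$\lambda>\frac{n+2}{n+2-2\alpha p}.$$

*Proof.* The displayed condition says that $p<p_c$. It is sufficient by Theorem 2 and (1.2). The cases $p>p_c$, $p=p_c>1$ and $p=p_c=1$ are excluded by [T1], Theorem 1(a) and [T2], respectively. ∎

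For $\alpha=1$ and **every** $\lambda>1+2/n$, Theorem 2 and interior parabolic regularity give a positive global classical solution of $u_t-\Delta u=u^\lambda$ with
$$\|u(t)\|_{L^q}\to0\ \text{ as }t\to0,\qquad 1\le q<\min\Big\{\frac{n(\lambda-1)}2,\frac{\lambda+3}2\Big\}.$$
So nonuniqueness from zero data persists beyond the Sobolev and Joseph–Lundgren exponents.

For $p=1$, the blow-up in Theorem 1(b) also occurs for the equation. Functions on a strip are extended by zero.

**Theorem 3.** *Let $\lambda\ge\lambda_F$ and $\Sigma=\mathbb R^n\times(0,T)$, where $0<T\le\infty$, and $T<\infty$ if $\lambda=\lambda_F$. Let $0\le h\in L^1(\Sigma)$ satisfy $h\ge(Jh)^\lambda$ a.e. in $\Sigma$; the choice $h=0$ is allowed. Then there are nonnegative $f_j\in L^1(\Sigma)$ such that*
$$f_j=(Jf_j)^\lambda\ \text{a.e. in }\Sigma,\qquad Jf_j\to Jh\ \text{in }L^1_{\rm loc}(\Sigma),\qquad \int_\Sigma f_j\to\int_\Sigma h,$$
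*and $\int_Of_j\log(2+f_j)=\infty$ for every $j$ and every nonempty open $O\subset\Sigma$.*

The hypotheses on $\lambda$ and $T$ are optimal. If $\lambda<\lambda_F$, a solution on a strip, extended by zero, solves (I) and so vanishes by [T1]. If $\lambda=\lambda_F$, then $T=\infty$ is excluded by [T2].

Finally, the Corollary is false without some additional assumption.

**Proposition 4.** *If $\alpha=1$ and $2\le p<\infty$, the only solution of (E) in $X^p$ is zero.*

Indeed, if $\alpha=1$ and $(n-2)\lambda>n+2$, then $p_c>2$, so the equation and the inequality have different thresholds. For comparison, $p_*=2-2/\lambda$ when $\alpha=1$, $n\ge2$ and $\lambda\ge5$.

Apart from Proposition 4, I do not decide (E) in the range $p_*\le p<p_c$. Theorem 3 is proved only in $L^1$.

**Sources of the methods.** The power profile in Theorem 1(b) is taken from [T1]. The variational approach to self-similar profiles goes back, for $\alpha=1$, to Weissler [W] and Escobedo–Kavian [EK]. Using lower-dimensional solutions in supercritical problems is a classical device; see [MP]. The barriers in §3.3 are modelled on those used for KPP travelling waves. The proof of Theorem 3 follows the general pattern of convex integration [DS]. Elliptic solutions with large singular sets were constructed by other methods, for restricted powers, in [P, CL]. Proposition 4 uses the weighted energy argument of Giga and Kohn [GK].

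### 1.4 Notation

Put $\sigma=N-2\alpha$. For $z=(x,t)$ let $\|z\|=\max\{|x_1|,\dots,|x_n|,|t|^{1/2}\}$, and let $Q_r=\{\|z\|<r\}$. Then $|Q_r|=2^{n+1}r^N$.

The kernel $\Phi$ is continuous away from the origin and integrable on every half-space $\{t<S\}$. It satisfies $\Phi(rx,r^2t)=r^{-\sigma}\Phi(x,t)$ and
$$\Phi(z)\le C\|z\|^{-\sigma},\qquad \Phi(x,t)\ge c_L\,t^{-\sigma/2}\quad\text{if }t>0,\ |x|\le L\sqrt t.\tag{1.4}$$
We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

## 2. Proof of Theorem 1

**(a)** By (1.4), $\Phi\in L^{N/\sigma,\infty}(\mathbb R^{n+1})$. Since $p=p_c>1$, we have $\frac1{\lambda p}=\frac1p-\frac{2\alpha}N$. The weak Young inequality therefore shows that $J:L^p\to L^{\lambda p}$ is bounded.

Let $F(T)=\|f\|_{L^p(\{t<T\})}$. The values of $Jf$ for $t<T$ depend only on the values of $f$ for $t<T$, so (I) gives $F(T)\le CF(T)^\lambda$. Thus $F$ omits an interval $(0,c)$. Since $F$ is continuous and $F(0)=0$, it vanishes identically.

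**(b)** For $0<t<1/4$ let
$$g(t)=t^{-\beta}\quad\text{if }p<p_c,\qquad g(t)=t^{-N/2}\big(\log\tfrac1t\big)^{-\lambda/(\lambda-1)}\quad\text{if }p=p_c=1.$$
For $r<1/2$ let $\Omega_r=\{|x|^2<t<r^2\}$. In both cases $g\chi_{\Omega_r}\in L^p$. By (1.4), at points of $\Omega_r$,
$$J(g\chi_{\Omega_r})(x,t)\ge c\,t^{-\sigma/2}\int_0^{t/2}g(\tau)\tau^{n/2}\,d\tau\ge c'g(t)^{1/\lambda},$$
with $c'$ independent of $r$. Hence $g_r=Ag\chi_{\Omega_r}$ solves (I) for a large fixed $A$.

As $r\to0$ we have $a_r:=\|g_r\|_p^p\to0$ and $\inf_{\Omega_r}g_r\to\infty$. The second fact implies $a_r/r^N\to\infty$.

Fix $\varepsilon>0$ and a nonempty open set $O\subset\{t>0\}$. Since $\lfloor\varepsilon^p/a_r\rfloor=o(r^{-N})$, for small $r$ we can place this many disjoint translates of $\Omega_r$ in $O$. Let $F_{O,\varepsilon}$ be the sum of the corresponding translates of $g_r$. For $r$ small enough,
$$\tfrac12\varepsilon^p\le\|F_{O,\varepsilon}\|_p^p\le\varepsilon^p,\qquad \int_OF_{O,\varepsilon}^p\log(2+F_{O,\varepsilon})\ge\frac1\varepsilon .$$

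Let $(O_j)$ list each member of a countable base of $\{t>0\}$ infinitely often, and put $f=\sum_jF_{O_j,2^{-j}}\in L^p$. Sums of solutions of (I) solve (I), because $\sum b_i^\lambda\le(\sum b_i)^\lambda$ for $b_i\ge0$. So $f$ has the required properties. ∎

## 3. Proof of Theorem 2

We construct a self-similar solution depending on $m$ space variables. We then use its instability to obtain decay in the other $n-m$ variables.

### 3.1 Similarity variables

Write $x=(x',x'')\in\mathbb R^m\times\mathbb R^{n-m}$, and set
$$y=x'/\sqrt t,\qquad \langle y\rangle=(1+|y|^2)^{1/2},\qquad e_b(y)=e^{-b|y|^2/4},\qquad \nu=\tfrac m2+1-\beta .$$
We have $\nu>0$ because $p_*>1$. For $\mu>-\nu$ define
$$S_\mu g(y)=\frac1{\Gamma(\alpha)}\int_0^1(1-s)^{\alpha-1}s^{\nu+\mu-1}\int_{\mathbb R^m}G_{1-s}(y-\sqrt s\,\eta)\,g(\eta)\,d\eta\,ds .$$
If $m=0$, this is multiplication by $\Gamma(\nu+\mu)/\Gamma(\nu+\mu+\alpha)$, and the next two lemmas are immediate.

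Suppose $g\ge0$, and suppose $H(x'',t)\ge0$ satisfies $H(\cdot,t)=G_{t-\tau}*H(\cdot,\tau)$ for $0<\tau<t$. The substitution $\tau=ts$, $\xi'=\sqrt{ts}\,\eta$ in the integral defining $J$ gives
$$J\big[t^{\mu-\beta}g(y)H\chi_{\{t>0\}}\big]=t^{\mu-\gamma}(S_\mu g)(y)\,H\qquad(t>0).\tag{3.1}$$

**Lemma 5.** *Let $\mu>-\nu$.*

*(i) If $0<b\le1$, then $S_\mu e_b\le Ce_b$.*

*(ii) If $0\le g\le Ce_b$ for some $b>1$, and $g$ is not a.e. zero, then $S_\mu g\asymp\langle y\rangle^{-2(\nu+\mu)}e_1$.*

*Proof.* With $d=s+b(1-s)$, Gaussian integration gives
$$\int G_{1-s}(y-\sqrt s\,\eta)e_b(\eta)\,d\eta=d^{-m/2}e_{b/d}(y).$$
If $b\le1$, then $b\le d\le1$, which proves (i).

If $b>1$, then $d\ge1$ and $b/d\ge1+s(1-1/b)$. Therefore
$$S_\mu e_b\le Ce_1\int_0^1(1-s)^{\alpha-1}s^{\nu+\mu-1}e^{-cs|y|^2}ds\le C\langle y\rangle^{-2(\nu+\mu)}e_1 .$$
For the lower bound, choose $L$ with $\int_{|\eta|\le L}g>0$. If $|\eta|\le L$ and $s\le\frac12\langle y\rangle^{-2}$, then $|y-\sqrt s\eta|^2/(1-s)\le|y|^2+C_L$. Integrating over this region completes the proof. ∎

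### 3.2 The profile and its linearization

**Lemma 6.** *There is a function $W\asymp\langle y\rangle^{-2\nu}e_1$ with $W=S_0(W^\lambda)$. There are also numbers $\mu>0$ and $\Lambda\in(0,1)$, and functions $\phi_j\asymp\langle y\rangle^{-2j\mu}W$ for $j=1,2$, such that*
$$S_\mu(\lambda W^{\lambda-1}\phi_1)=\phi_1,\qquad S_{2\mu}(\lambda W^{\lambda-1}\phi_2)=\Lambda\phi_2 .$$

*Proof.* **Step 1: a compact symmetric operator.** Let $r=\lambda+1$ and $r'=r/\lambda$. For $\mu\ge0$ define $A_\mu g=e_{1/r}^{-1}S_\mu(e_{1/r'}g)$. Then
$$A_\mu=\frac1{\Gamma(\alpha)}\int_0^1(1-s)^{\alpha-1}s^{\nu+\mu-1}K_s\,ds,$$
where $K_s$ has kernel $(4\pi(1-s))^{-m/2}e^{-q_s(y,\eta)/4}$, and
$$q_s=\frac{|y-\sqrt s\eta|^2}{1-s}-\frac{|y|^2}r+\frac{|\eta|^2}{r'}
=\frac{\sqrt s\,|y-\eta|^2}{1-s}+\Big(\frac1{1+\sqrt s}-\frac1r\Big)(|y|^2+|\eta|^2).$$
This kernel is positive and symmetric. Since $r>2$, we have, uniformly in $s\in(0,1)$,
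$$q_s\ge c\,\frac{|y-\eta|^2}{1-s}+c\,(|y|^2+|\eta|^2).$$
For $s\le\frac12$ this uses $|y-\eta|^2\le2|y|^2+2|\eta|^2$.

By Young's inequality, $\|K_s\|_{L^a\to L^b}\le C(1-s)^{-\frac m2(\frac1a-\frac1b)}$ for $1\le a\le b\le\infty$. Hence
$$A_\mu:L^a\to L^b\ \text{ is bounded if }\ 0\le\tfrac1a-\tfrac1b<\tfrac{2\alpha}m.\tag{3.2}$$
Suppose in addition that $1<a\le b<\infty$. Each $K_s$ is then compact, because its kernel is smooth and decays like a Gaussian in both variables. The integral defining $A_\mu$ converges in operator norm, so $A_\mu$ is compact. By dominated convergence, $A_\mu$ is norm-continuous in $\mu$ and tends to zero as $\mu\to\infty$.

**Step 2: the profile.** By (1.1),
$$\varepsilon_0:=\frac{2\alpha}m-\frac{\lambda-1}{\lambda+1}>0.$$
So $A_0:L^{r'}\to L^r$ is compact, and $\int gA_0g$ attains a positive maximum on the unit ball of $L^{r'}$. Since the kernel is positive, we can take a maximizer $g\ge0$. It satisfies $A_0g=c\,g^{1/\lambda}$ with $c>0$. A suitable multiple $\zeta\in L^r$ of $g^{1/\lambda}$ therefore solves $\zeta=A_0(\zeta^\lambda)$.

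If $\zeta\in L^a$ with $a\ge r$, then (3.2) gives $\zeta\in L^b$ for all $b\in[a,\infty]$ with $\frac1b>\frac1a-\varepsilon_0$. After finitely many steps, $\zeta\in L^\infty$.

Thus $W=e_{1/r}\zeta$ satisfies $W=S_0(W^\lambda)$ and $W\le Ce_{1/r}$. By Lemma 5(i), a bound $W\le Ce_b$ implies $W\le Ce_{\min\{1,\lambda b\}}$. Iterating gives $W\le Ce_1$. Lemma 5(ii), applied to $W^\lambda$, now gives the two-sided bound for $W$.

**Step 3: eigenfunctions.** Put $V=(\lambda\zeta^{\lambda-1})^{1/2}\in L^\infty$. The operator $B_\mu=VA_\mu V$ is compact and self-adjoint on $L^2$ and has a positive kernel. So its norm $\Lambda(\mu)>0$ is an eigenvalue, with an eigenfunction $g_\mu\ge0$.

The function $\xi=A_\mu(Vg_\mu)\in L^2$ solves $A_\mu(V^2\xi)=\Lambda(\mu)\xi$. It is bounded, by repeated use of (3.2). Hence $\phi=e_{1/r}\xi$ satisfies
$$S_\mu(\lambda W^{\lambda-1}\phi)=\Lambda(\mu)\phi,\qquad 0<\phi\le Ce_{1/r}.$$
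By Lemma 5(i), $\phi\le Ce_b$ implies $\phi\le Ce_{\min\{1,b+\lambda-1\}}$. So $\phi\le Ce_1$, and Lemma 5(ii) gives $\phi\asymp\langle y\rangle^{-2\mu}W$.

Finally, $V\zeta\in L^2$ and $B_0(V\zeta)=\lambda V\zeta$, so $\Lambda(0)\ge\lambda>1$. The function $\Lambda(\cdot)$ is continuous and tends to $0$ at infinity. Let $\mu>0$ be the largest solution of $\Lambda(\mu)=1$. Then $\Lambda:=\Lambda(2\mu)<1$. Take for $\phi_1,\phi_2$ the eigenfunctions at $\mu$ and $2\mu$. ∎

By (3.1), the function $U=t^{-\gamma}W(y)\chi_{\{t>0\}}$ satisfies $U=J(U^\lambda)$. If $m=n$, take $u=U$ and go to §3.5. In §§3.3 and 3.4 we assume $m<n$.

### 3.3 A solution below $U$

For functions on $\{t>0\}$ define
$$P\psi=U^{-1}J(U^\lambda\psi).$$
This linear operator preserves order, satisfies $P1=1$, and uses only values of $\psi$ at earlier times. The function $u=U\psi$ solves $u=J(u^\lambda)$ exactly when $\psi=P(\psi^\lambda)$.

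Let $H_j=e^{j^2t}\sum_{i>m}\cosh(jx_i)$, and put
$$v=t^\mu\frac{\phi_1(y)}{W(y)}H_1,\qquad w=t^{2\mu}\frac{\phi_2(y)}{W(y)}H_2 .$$
Formula (3.1) and Lemma 6 give
$$\lambda Pv=v,\qquad \lambda Pw=\Lambda w,\qquad v^2\le C_*w\ \ (t>0),\qquad w\le C_Tv^2\ \ (0<t\le T).\tag{3.3}$$
Let $A=\lambda^2C_*/(1-\Lambda)$. For $0<\theta\le1$ define
$$\underline\psi=(1-v)_+,\qquad \psi_\theta=\min\{1,\ 1-\theta v+A\theta^2w\}.$$
Since $Aw\ge v^2$, we have $\psi_\theta>0$. It follows that $\underline\psi\le\psi_\theta$.

By convexity, $\underline\psi^\lambda\ge1-\lambda v$. So $P(\underline\psi^\lambda)\ge1-v$, and therefore $P(\underline\psi^\lambda)\ge\underline\psi$.

Next, $(1-s)^\lambda\le1-\lambda s+\lambda^2s^2$ for $0\le s\le1$. Taking $s=\theta v-A\theta^2w$ gives
$$\psi_\theta^\lambda\le1-\lambda(\theta v-A\theta^2w)+\lambda^2\theta^2v^2 .$$
Where $s<0$ this holds trivially. Applying $P$ and using (3.3), we get
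$$P(\psi_\theta^\lambda)\le1-\theta v+(A\Lambda+\lambda^2C_*)\theta^2w=1-\theta v+A\theta^2w.$$
Also $P(\psi_\theta^\lambda)\le1$. Hence $P(\psi_\theta^\lambda)\le\psi_\theta$.

The iterates of $\psi\mapsto P(\psi^\lambda)$ starting from $\underline\psi$ therefore increase and stay below every $\psi_\theta$. Their limit $\psi$ satisfies
$$\psi=P(\psi^\lambda),\qquad (1-v)_+\le\psi\le\psi_\theta\quad\text{for all }\theta\in(0,1].\tag{3.4}$$
Set $u=U\psi$.

### 3.4 Decay in $x''$

Fix $T<\infty$ and $0<\kappa<\nu/\mu$. In this subsection $0<t\le T$, and constants may depend on $T$ and $\kappa$.

Let $\rho(x'')=\exp(-\kappa\max_{i>m}|x_i|)$. Then
$$v^{-\kappa}\asymp t^{-\kappa\mu}\langle y\rangle^{2\kappa\mu}\rho,\qquad G_s*\rho\le C\rho\quad(0<s\le T).$$
Lemma 5(ii) gives $S_{-\kappa\mu}(W^\lambda\langle y\rangle^{2\kappa\mu})\le C\langle y\rangle^{2\kappa\mu}W$. Integrating first in $x''$ and then using (3.1) with $H=1$, we find $C_1\ge1$ such that
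$$P(v^{-\kappa})\le C_1v^{-\kappa}.\tag{3.5}$$

For $s\ge1$ let $\omega(s)$ be the supremum of $\psi$ over $\{v\ge s,\ t\le T\}$. This function is nonincreasing.

We first show that $\omega(1)<1$. By (3.3), $Aw\le C_2v^2$ for some $C_2\ge1$. At a point where $v\ge1$, choose $\theta=1/(2C_2v)$ in (3.4). This gives $\psi\le1-1/(4C_2)$ at that point.

Next, $\psi^\lambda\le\omega(s)^\lambda+(s/v)^\kappa$ everywhere. Applying $P$ and (3.5) yields
$$\omega(s')\le\omega(s)^\lambda+C_1(s/s')^\kappa .$$
Let $s'\to\infty$ and then $s\to\infty$. We obtain $\omega(\infty)\le\omega(\infty)^\lambda$. Since $\omega(\infty)<1$, it follows that $\omega(\infty)=0$.

Now fix $s$ with $\omega(s)^{\lambda-1}\le1/(2C_1)$. Then $\psi^\lambda\le\psi/(2C_1)+(s/v)^\kappa$, so
$$\psi\le\frac1{2C_1}P\psi+C_1s^\kappa v^{-\kappa}.$$
Iterating $j$ times, and using (3.5) and $\psi\le1$, gives $\psi\le(2C_1)^{-j}+2C_1s^\kappa v^{-\kappa}$. Hence $\psi\le Cv^{-\kappa}$. Since $\kappa\mu<\nu$, we conclude that
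$$u(x,t)\le C\,t^{-\gamma-\kappa\mu}\,e^{-|x'|^2/(4t)}\rho(x'').\tag{3.6}$$

### 3.5 Conclusion

Since $\kappa$ can be arbitrarily small, (3.6) implies (1.3). If $m=n$, then (1.3) follows directly from Lemma 6. Taking $q=\lambda p$ in (1.3) shows that $u^\lambda\in X^p$ whenever $\frac m2-\beta p>-1$, that is, whenever $p<p_*$. Also $u\le U\le Ct^{-\gamma}$.

If $m<n$, then $v\to0$ as $t\to0$, uniformly for bounded $x''$. By (3.4), $u>0$ on $\{|x''|<1,\ 0<t<t_0\}$ for some $t_0>0$. The identity $u=J(u^\lambda)$ then gives $u>0$ for all $t>0$.

For continuity, split $u^\lambda$ at a time $\tau>0$. The earlier part is integrable, so its potential is continuous for $t>\tau$. The later part is bounded, so its potential is continuous as well. Since $\tau$ is arbitrary, $u$ is continuous for $t>0$. ∎

## 4. Proof of Theorem 3

Here $\sigma\lambda\ge N$. We repeatedly replace part of the defect $h-(Jh)^\lambda$ by concentrated sources of the same mass. The potential barely changes in $L^1_{\rm loc}$, but its $\lambda$-th power gains a fixed fraction of that mass.

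### 4.1 Concentrated sources

**Lemma 7.** *There is $C_0=C_0(n,\alpha)$ with the following property. If $0\le k\le M\max\{r,\|z\|\}^{-N}$ and $\int k\le M$, then $Jk\le C_0M\max\{r,\|z\|\}^{-\sigma}$.*

*Proof.* Let $d=\max\{r,\|z\|\}$. By (1.4), the region $\|z-\zeta\|\ge d/2$ contributes at most $CMd^{-\sigma}$ to $Jk(z)$. On its complement, $k(\zeta)\le2^NMd^{-N}$, and $\Phi(z-\zeta)$ has integral at most $Cd^{2\alpha}$. ∎

**Lemma 8.** *There is $\delta=\delta(n,\alpha,\lambda)\in(0,1)$ with the following property. Given $a>0$, for all sufficiently small $\ell$ and all $0<M\le a\ell^N$, there is a bounded $k\ge0$, vanishing outside $Q_\ell$, with $\int k=M$ and*
$$Jk\le\tfrac12k^{1/\lambda}\ \text{ on }Q_\ell,\qquad Jk\le C_0M\|z\|^{-\sigma}\ \text{ everywhere},\qquad \int_{Q_{2\ell}}(Jk)^\lambda\ge\delta M .$$

*Proof.* For $0<r\le\ell$ consider
$$k=\big(2C_0M\max\{r,\|z\|\}^{-\sigma}\big)^\lambda\chi_{Q_\ell}.$$
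Its integral is continuous in $r$ and tends to infinity as $r\to0$, because $\sigma\lambda\ge N$. At $r=\ell$ the integral is
$$CM^\lambda\ell^{N-\sigma\lambda}\le Ca^{\lambda-1}\ell^{2\alpha\lambda}M,$$
which is less than $M$ for small $\ell$. So we can choose $r$ with $\int k=M$.

The function $k$ is nonincreasing in $\|z\|$ and constant on $Q_r$. Hence $k\le M\max\{r,\|z\|\}^{-N}$, and Lemma 7 gives both upper bounds.

Choose $d\in(0,\ell)$ with $\int_{Q_d}k=M/2$. If $|x|^2<t$ and $4d^2<t<4\ell^2$, then (1.4) gives $Jk(x,t)\ge cMt^{-\sigma/2}$. Therefore
$$\int_{Q_{2\ell}}(Jk)^\lambda\ge cM^\lambda\int_d^\ell s^{N-1-\sigma\lambda}\,ds\ge c'\int_{Q_\ell\setminus Q_d}k=\frac{c'M}2 .\qquad∎$$

### 4.2 Strict supersolutions

Let $\vartheta=\max\{1,\|z\|\}^{-\sigma}$. Let $\mathcal A$ be the set of nonnegative $h\in L^1(\Sigma)\cap L^\infty(\Sigma)$ such that, for some $\eta>0$,
$$h^{1/\lambda}\ge(1+\eta)Jh+\eta\vartheta\quad\text{a.e. in }\Sigma.$$

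**Lemma 9.** *Every $h$ as in Theorem 3 is a limit in $L^1(\Sigma)$ of elements of $\mathcal A$.*

*Proof.* The assumptions on $\lambda$ and $T$ ensure that $\vartheta^\lambda\in L^1(\Sigma)$. Lemma 7 gives $J(\vartheta^\lambda\chi_\Sigma)\le C\vartheta$. Since $\lambda>1$, a small multiple $h_*$ of $\vartheta^\lambda\chi_\Sigma$ belongs to $\mathcal A$.

Let $\varphi_\theta\ge0$ be smooth approximate identities supported in $\{t>0\}$, and put $g_\theta=(\varphi_\theta*h)\chi_\Sigma$. This function is bounded. By Jensen's inequality, $(Jg_\theta)^\lambda\le g_\theta$ on $\Sigma$.

For $0<\theta<\frac12$ let $h_\theta=(1-2\theta)g_\theta+\theta h_*$. By concavity,
$$h_\theta^{1/\lambda}\ge(1-\theta)^{\frac1\lambda-1}\big[(1-2\theta)g_\theta^{1/\lambda}+\theta h_*^{1/\lambda}\big]\ge(1-\theta)^{\frac1\lambda-1}\big[Jh_\theta+c\theta\vartheta\big].$$
So $h_\theta\in\mathcal A$, and $h_\theta\to h$ in $L^1$ as $\theta\to0$. ∎

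### 4.3 Reducing the defect

For $h\in\mathcal A$ put $D(h)=\int_\Sigma\big(h-(Jh)^\lambda\big)>0$. Let $\Psi(s)=s\log(2+s)$.

**Lemma 10.** *Let $h\in\mathcal A$, and let $O\Subset\Sigma$ be nonempty and open. For small $\ell>0$ there are $h_\ell\in\mathcal A$ such that*
$$\|h_\ell-h\|_1\le2D(h),\qquad D(h_\ell)\le(1-\delta/5)D(h),$$
*and, as $\ell\to0$,*
$$\int h_\ell\to\int h,\qquad Jh_\ell\to Jh\ \text{in }L^1_{\rm loc},\qquad \int_O\Psi\big((Jh_\ell)^\lambda\big)\to\infty .$$

*Proof.* Constants may depend on $h$ and $O$, but not on $\ell$. Put $u=Jh$, which is bounded. Choose a compact set $K$ with $O\subset K\subset\Sigma$, so large that
$$R=\tfrac12(h-u^\lambda)\chi_K\quad\text{satisfies}\quad \tfrac14D(h)\le\int R\le\tfrac12D(h).$$
By concavity, $(h-R)^{1/\lambda}\ge\frac12(h^{1/\lambda}+u)$. So there is $\varepsilon\in(0,\frac12)$ with
$$(h-R)^{1/\lambda}\ge(1+\varepsilon)(u+3\varepsilon\vartheta)\quad\text{a.e. in }\Sigma.\tag{4.1}$$

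**Step 1: concentrating $R$.** Tile $\mathbb R^{n+1}$, up to a null set, by cells $Z_i=z_i+Q_{2\ell}$. Keep the finitely many cells with $M_i:=\int_{Z_i}R>0$. For small $\ell$ they lie in a fixed compact set $K'\subset\Sigma$, and $M_i\le C\ell^N$. Let $k_i$ be the function of Lemma 8 with mass $M_i$, translated to $z_i$. Put $k=\sum k_i$.

For a given $z$, at most one index satisfies $\|z-z_i\|<\ell$. For every other index, $\|z-\zeta\|\le3\|z-z_i\|$ for all $\zeta\in Z_i$. These other indices therefore contribute at most $C\int_{K'}\|z-\zeta\|^{-\sigma}d\zeta\le C$ to $Jk(z)$. Thus
$$Jk\le C+\tfrac12k^{1/\lambda}.\tag{4.2}$$

Since $k-R$ has integral zero on each cell,
$$J(k-R)(z)=\sum_i\int_{Z_i}\big[\Phi(z-\zeta)-\Phi(z-z_i)\big](k-R)(\zeta)\,d\zeta .$$
Also $\|k-R\|_1\le D(h)$. Continuity of translations in $L^1$ gives
$$J(k-R)\to0\quad\text{in }L^1(\{t<S\})\text{ for every finite }S.\tag{4.3}$$
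Fix $L\ge2$ with $K'\subset Q_{L/2}$. Since $\Phi$ is homogeneous and continuous away from the origin, the same formula gives
$$|J(k-R)|\le o(1)\,\vartheta\quad\text{uniformly outside }Q_L.\tag{4.4}$$

**Step 2: restoring the strict inequality.** Let
$$\mathcal E=\{z\in\Sigma:\ J(k-R)(z)>\varepsilon\vartheta(z)\}.$$
By (4.3) and (4.4), $\mathcal E\subset Q_L$ for small $\ell$, and $|\mathcal E|\to0$. By (1.4), $J\chi_{\mathcal E}\le C|\mathcal E|^{2\alpha/N}$ everywhere, and $J\chi_{\mathcal E}\le C|\mathcal E|\vartheta$ outside $Q_{2L}$. Hence $J\chi_{\mathcal E}\le o(1)\vartheta$ uniformly.

Using (4.2), fix $C_3$ such that $u+Jk+1\le C_3+\frac12k^{1/\lambda}$. Put
$$B=(6C_3)^\lambda,\qquad h_\ell=h-R+k+B\chi_{\mathcal E},\qquad u_\ell=Jh_\ell .$$
The function $h_\ell$ is nonnegative, bounded and integrable. Take $\ell$ so small that $BJ\chi_{\mathcal E}\le\varepsilon\vartheta$.

On $\Sigma\setminus\mathcal E$ we have $u_\ell\le u+2\varepsilon\vartheta$. So (4.1) gives $(1+\varepsilon)(u_\ell+\varepsilon\vartheta)\le h_\ell^{1/\lambda}$ there. On $\mathcal E$,
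$$(1+\varepsilon)(u_\ell+\varepsilon\vartheta)\le\tfrac32\big(C_3+\tfrac12k^{1/\lambda}\big)=\tfrac14B^{1/\lambda}+\tfrac34k^{1/\lambda}\le(B+k)^{1/\lambda}\le h_\ell^{1/\lambda}.$$
Thus $h_\ell\in\mathcal A$. Moreover,
$$\int h_\ell=\int h+B|\mathcal E|,\qquad \|h_\ell-h\|_1\le D(h)+B|\mathcal E|,\qquad u_\ell\to u\ \text{in }L^1_{\rm loc}.$$

**Step 3: the gain.** Let $b=\sum_i\chi_{Z_i}Jk_i$. Then $0\le b\le u_\ell$. By (1.4) and Lemma 8,
$$\int b\le C\ell^{2\alpha}\sum M_i\to0,\qquad \int b^\lambda\ge\delta\int R .$$
We have $u_\ell^\lambda\ge(u_\ell-b)^\lambda+b^\lambda$, and $u_\ell-b\to u$ in $L^1_{\rm loc}$. Fatou's lemma gives
$$\liminf_{\ell\to0}\int_\Sigma u_\ell^\lambda\ge\int_\Sigma u^\lambda+\frac\delta4D(h).$$
Hence $\limsup D(h_\ell)\le(1-\delta/4)D(h)$.

Finally, summing only over the cells contained in $O$ gives $\liminf\int_Ob^\lambda\ge\delta\int_OR>0$. For each $s>0$ we have $\int_{\{b\le s\}}b^\lambda\le s^{\lambda-1}\int b\to0$. Therefore
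$$\liminf_{\ell\to0}\int_O\Psi(u_\ell^\lambda)\ge\delta\log(2+s^\lambda)\int_OR .$$
Let $s\to\infty$. ∎

### 4.4 Iteration

Fix a metric for the topology of $L^1_{\rm loc}(\Sigma)$. The map $J:L^1(\Sigma)\to L^1_{\rm loc}(\Sigma)$ is continuous. By Lemma 9, it therefore suffices to approximate a given $h_0\in\mathcal A$ to within a given $\varepsilon>0$.

Let $(O_j)_{j\ge1}$ list infinitely often each member of a countable base of nonempty relatively compact open subsets of $\Sigma$. By Fatou's lemma, the sets
$$\mathcal G_j=\Big\{v\in L^1_{\rm loc}(\Sigma):\ \int_{O_j}\Psi(|v|^\lambda)>j\Big\}$$
are open. Let $\mathcal B_0$ be the closed ball of radius $\varepsilon$ about $Jh_0$.

Using Lemma 10, choose inductively $h_j\in\mathcal A$ and closed balls $\mathcal B_j\subset\mathcal B_{j-1}\cap\mathcal G_j$, of positive radius and centred at $Jh_j$, such that
$$\|h_j-h_{j-1}\|_1\le2D(h_{j-1}),\qquad D(h_j)\le(1-\delta/5)D(h_{j-1}),\qquad \Big|\int(h_j-h_{j-1})\Big|\le2^{-j}\varepsilon .$$
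The defects decay geometrically. So $h_j$ converges in $L^1(\Sigma)$ to some $f\ge0$, and $Jh_j\to Jf$ in $L^1_{\rm loc}$. Since $\|h_j-(Jh_j)^\lambda\|_{L^1(\Sigma)}=D(h_j)\to0$, passing to an a.e. convergent subsequence gives $f=(Jf)^\lambda$ a.e. in $\Sigma$.

The limit $Jf$ lies in every $\mathcal B_j$. Hence it is within $\varepsilon$ of $Jh_0$, and $\int_{O_j}\Psi(f)>j$ for every $j$. It follows that $\int_O\Psi(f)=\infty$ for every nonempty open $O\subset\Sigma$. Finally, $|\int f-\int h_0|\le\varepsilon$. ∎

## 5. Proof of Proposition 4

Let $f\in X^p$ solve (E), put $u=Jf$, and fix $T>0$. By maximal $L^p$ regularity for the heat equation, $u$, $u_t$, $\nabla u$ and $D^2u$ lie in $L^p(\{t<T\})$. The function
$$w(y,s)=e^{-\gamma s}u(e^{-s/2}y,\,T-e^{-s})$$
vanishes for $s<-\log T$ and solves
$$w_s=\Delta w-\tfrac12y\cdot\nabla w-\gamma w+w^\lambda .$$
Since $p\ge2$, Hölder's inequality shows that $\nabla w$, $D^2w$ and every term of this equation lie in $L^2(G_1(y)\,dy\,ds)$ on bounded $s$-intervals. Hence
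$$\mathcal F(s)=\int\Big(\frac12|\nabla w|^2+\frac\gamma2w^2-\frac{w^{\lambda+1}}{\lambda+1}\Big)G_1\,dy\quad\text{and}\quad I(s)=\int w^2G_1\,dy$$
are locally absolutely continuous, and $\mathcal F'=-\int w_s^2G_1\,dy$. In particular $\mathcal F\le0$. By Jensen's inequality,
$$\frac12I'=-2\mathcal F+\frac{\lambda-1}{\lambda+1}\int w^{\lambda+1}G_1\,dy\ge\frac{\lambda-1}{\lambda+1}\,I^{(\lambda+1)/2}.$$
If $I$ were ever positive, it would become infinite at a finite value of $s$. So $I\equiv0$, and $u=0$ for $t<T$. Since $T$ is arbitrary, $f=0$. ∎
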